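\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}[1]{$(\mathrm{T}_{#1})$}

\begin{document}
\title{The Efimov Effect for Two Particles at Walls and Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two quantum particles in $d$ dimensions interact through a potential of finite range and are confined by $k$ perpendicular Neumann walls. If the pair is bound in free space, the confined system is known to have finitely many bound states. We drop the binding hypothesis and prove that there are infinitely many bound states if and only if $d+k=4$ and the system with one wall fewer has a zero-energy resonance. For one wall in three dimensions, we show that the energies form an asymptotically geometric sequence with a ratio depending only on the masses. This establishes a two-body Efimov effect of the kind predicted by Tan. The other case is an Efimov effect at a corner in the plane, for which we compute the eigenvalue counting asymptotics. We also show that for $d\geq3$ each additional wall strictly lowers the coupling needed for binding.
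\end{abstract}

\section{Introduction and Main Results}

Let two quantum particles move in $(0,\infty)^k\times\R^{d-k}$, $1\le k\le d$, with Neumann conditions on the $k$ walls. A pair that is bound in free space is attracted by the walls and has finitely many bound states near them. In this paper we allow arbitrary pairs, bound or not, and decide when the number of bound states is infinite. This happens in exactly two situations: at a single wall in three dimensions, and at a corner in two dimensions. In both, the bound states accumulate at zero energy as in the Efimov effect, although only two particles are present.

The reason is the following. Once the free motion along the walls is removed, the configuration space is a cone of dimension $d+k$. The pair can move away from one wall while staying close to the other $k-1$. This defines a channel with a cross-section of dimension $d+k-1$. Suppose that the system with $k-1$ walls is at the threshold of binding. If the cross-section is three-dimensional, the zero-energy state decays like the inverse distance and has no length scale. Its interaction with its mirror images is then an inverse-square attraction. In the other dimensions the attraction is too weak to overcome the kinetic energy along the channel.

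Binding of a pair by a Neumann endpoint on the half-line was shown by Linde \cite{Li} and by Kerner and M\"uhlenbruch \cite{KM} for special interactions, and by Egger, Kerner and Pankrashkin \cite{EKP} for general ones. Roos and Seiringer \cite{RS} proved for all $d$, $k$ and all masses that each wall lowers the energy and that the discrete spectrum is finite. These works assume that the pair is bound in free space. The Efimov effect for three particles \cite{Ef} was proved by Yafaev \cite{Ya}; see also \cite{OS}. The counting asymptotics are due to Sobolev \cite{So} and Tamura \cite{Tam}, and the geometric law for the energies was derived for a zero-range model in \cite{FFT}. Related few-body systems are treated in \cite{BBV,HSV,RaS}. The idea that a mirror can replace the third particle is due to Tan \cite{Tan}, who predicted geometric sequences of two-body bound states for resonant zero-range interactions. We know of no earlier proof of this effect, and of no earlier prediction of the effect at a planar corner.

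Let $x^a,x^b$ be the positions and $m_a,m_b$ the masses, in units where the reduced mass is $1/2$. We use the coordinates $y=x^a-x^b\in\R^d$ and $z_i=(m_ax^a_i+m_bx^b_i)/\sqrt{m_am_b}$ for $1\le i\le k$, and discard the free motion of the center of mass in the other $d-k$ directions. With $\tan\vartheta=\sqrt{m_b/m_a}$, the configuration space is
\begin{equation}
X_k=\{(y,z)\in\R^d\times\R^k:\ z_i>b(y_i)\text{ for }1\le i\le k\},\qquad b(t)=\max\{t\cot\vartheta,-t\tan\vartheta\}.
\end{equation}
Its $2k$ faces are mutually perpendicular, so functions on $X_k$ extend to $\R^{d+k}$ by even reflection. For $0\le k\le d$ the Hamiltonian $H_k=-\Delta+V(y)$ is defined by the form
\begin{equation}
h_k[\psi]=\int_{X_k}\big(|\nabla\psi|^2+V(y)|\psi|^2\big),\qquad \psi\in H^1(X_k).
\end{equation}
We write $E^k=\inf\sigma(H_k)$ and set $E^{-1}=0$.

\begin{assumption}\label{as}
The potential $V:\R^d\to\R$ is bounded, has compact support, and is invariant under permutations of the coordinates.
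\end{assumption}

This assumption is in force throughout. As in \cite{RS}, permutation invariance makes all walls equivalent. We assume nothing about the sign of $V$ or about bound states.

\begin{definition}
The operator $H_j$ is \emph{critical} if $H_j\ge0$ and $H_j-\eps\one_{\{|x|<1\}}$ has negative spectrum for every $\eps>0$. It is \emph{subcritical} if it is nonnegative and not critical.
\end{definition}

For $d=3$, criticality of $H_0$ is the usual zero-energy resonance: the pair is unbound and its scattering length is infinite. Our first result is the classification.

\begin{theorem}\label{thm:class}
Let $1\le k\le d$. Then $\sigma_{\rm ess}(H_k)=[E^{k-1},\infty)$. The operator $H_k$ has infinitely many eigenvalues below $E^{k-1}$ if and only if $d+k=4$ and $H_{k-1}$ is critical.
\end{theorem}

To describe the two exceptional cases, define $\gamma\in[0,\pi/2)$ and the function $\Lambda$ by
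\begin{equation}\label{eq:Lambda}
\cos\gamma=\frac{2\sqrt{m_am_b}}{m_a+m_b},\qquad \Lambda(s)=s\sinh\frac{\pi s}{2}-\frac{\cosh\gamma s}{\cos\gamma}.
\end{equation}
Let $s_0$ and $s_+$ be the positive solutions of $\Lambda(s_0)=0$ and $\Lambda(s_+)=2$. If the ratio of the larger mass to the smaller one exceeds $7+4\sqrt3$, let $s_-$ be the positive solution of $\Lambda(s_-)=-2$. Otherwise this equation has no positive solution, and we set $s_-=0$. Existence and uniqueness are checked in Appendix~\ref{app:roots}.

\begin{theorem}\label{thm:wall}
Let $d=3$ and let $H_0$ be critical. There is a $\kappa_*>0$ such that the negative eigenvalues $\mathcal E_1\le\mathcal E_2\le\dots$ of $H_1$, counted with multiplicity, satisfy
\begin{equation}
\mathcal E_n=-\big(\kappa_*^2+o(1)\big)\,e^{-2\pi n/s_0}\qquad\text{as }n\to\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:corner}
Let $d=2$ and let $H_1$ be critical. The number $N(\kappa)$ of eigenvalues of $H_2$ below $-\kappa^2$ satisfies
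\begin{equation}
\lim_{\kappa\to0}\frac{N(\kappa)}{\ln(1/\kappa)}=\frac{s_++s_-}{\pi}.
\end{equation}
\end{theorem}

The last result shows that both cases occur, and that walls bind pairs which are unbound in free space. Let $H_j(\lambda)$ be the operator with potential $\lambda V$, and let $\lambda_j=\sup\{\lambda\ge0: H_j(\lambda)\ge0\}$.

\begin{theorem}\label{thm:coupling}
Let $d\ge3$ and suppose that $V<0$ on a set of positive measure. Then
\begin{equation}
0<\lambda_d<\lambda_{d-1}<\dots<\lambda_0<\infty,
\end{equation}
and each $H_j(\lambda_j)$ is critical. For $d=2$ there are smooth radial potentials for which $H_1$ is critical.
\end{theorem}

\begin{remark}
For equal masses, $s_0\approx0.720$ and $s_+\approx1.100$. The limiting energy ratio at a wall is then $e^{2\pi/s_0}\approx6.15\times10^3$. For $d=3$, Theorem~\ref{thm:wall} and continuity in $\lambda$ show that the number of bound states of $H_1(\lambda)$, which is finite for $\lambda\ne\lambda_0$, diverges as $\lambda\to\lambda_0$ from either side. At the planar corner we prove only the counting asymptotics, not a law for the individual eigenvalues.
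\end{remark}

\begin{remark}
Several tools are adapted from earlier work. The trial function in Lemma~\ref{lem:bind} is a localized version of the one in \cite{RS}. Conical partitions with logarithmic cutoffs go back to Vugalter and Zhislin \cite{VZ}; see also \cite{BBV}. Lemma~\ref{lem:alt} is a version of the ground state alternative \cite{PT}. The hyperspherical separation is Efimov's, and the index argument in Section~\ref{sec:zero} is of the type used in \cite{LM}. We prove everything we need from these sources.
\end{remark}

Section~\ref{sec:ess} locates the essential spectrum and computes the attraction by a wall. Section~\ref{sec:scale} studies the interaction at large scales. In Section~\ref{sec:finite} we prove finiteness outside the exceptional cases, as well as Theorem~\ref{thm:coupling}. Section~\ref{sec:count} completes the proofs of Theorems~\ref{thm:class} and~\ref{thm:corner}, and Section~\ref{sec:geo} proves Theorem~\ref{thm:wall}. The Appendix contains an explicit example and the analysis of the exponents.

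\section{Essential Spectrum and Attraction by a Wall}\label{sec:ess}

Functions are real-valued, except in Weyl sequences. We write $\rho=|x|$ and $\langle x\rangle=(1+\rho^2)^{1/2}$, and $B_R$ is the part $\{\rho<R\}$ of the cone under consideration. The letters $c,C$ denote positive constants. Solutions of differential equations are understood to satisfy the Neumann condition. By reflection, a nonzero nonnegative solution of $(H_j-E)\phi=0$ is $C^1$ and strictly positive up to the boundary.

Besides the IMS localization formula, we use the ground state representation
\begin{equation}\label{eq:gsr}
h_k[Fg]=\int_{X_k}\big(F^2|\nabla g|^2+F\,(-\Delta F+VF)\,g^2\big).
\end{equation}
It holds for compactly supported $g\in H^1$ if $F$ is locally Lipschitz, has a locally bounded Laplacian and satisfies the Neumann condition. For every $\eps>0$ there are $\delta_\eps>0$ and Lipschitz \emph{logarithmic cutoffs} with
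\begin{equation}\label{eq:log}
\chi_<^2+\chi_>^2=1,\qquad \chi_<=1\text{ on }[0,\delta_\eps],\qquad\chi_<=0\text{ on }[1,\infty),\qquad \chi_<'(t)^2+\chi_>'(t)^2\le\eps t^{-2}.
\end{equation}

Let $\Sigma=\overline{X_k}\cap\{y=0\}$. A point of $\Sigma$ has \emph{type} $j$ if exactly $j$ of the coordinates $z_1,\dots,z_k$ vanish there. Near such a point, after a permutation of coordinates, $X_k$ coincides with $X_j\times\R^{k-j}$ and $H_k$ acts as $H_j\otimes1+1\otimes(-\Delta)$. Points outside $\Sigma$ have type $-1$. For $k\geq1$, the points of type $k-1$ form $k$ rays $\ell_1,\dots,\ell_k$, the positive $z_i$-axes. We denote by $w^i$ the collection of all coordinates other than $z_i$.

\begin{lemma}\label{lem:hvz}
Let $0\le k\le d$ and $-1\le j<k$. Let $\Gamma\subset\overline{X_k}$ be a closed cone whose nonzero points have type at most $j$. There are $C,R$ such that
\begin{equation}\label{eq:cone}
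h_k[\psi]\ge\int(E^j-C\rho^{-2})\psi^2\qquad\text{if }\operatorname{supp}\psi\subset\Gamma\cap\{\rho\geq R\}.
\end{equation}
Moreover, $\sigma_{\rm ess}(H_k)=[E^{k-1},\infty)$ and
\begin{equation}\label{eq:global}
H_k\ge E^{k-1}-C\langle x\rangle^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge1$, take approximate eigenfunctions of $H_{k-1}$ at energy $E^{k-1}$ with bounded support. Multiply them by wave packets in $z_k$ and move them far out along $\ell_k$. The resulting Weyl sequences show that $[E^{k-1},\infty)\subset\sigma_{\rm ess}(H_k)$. For $k=0$ this inclusion is standard. In particular, $E^k\le E^{k-1}\le0$.

Cover $\Gamma\cap\{\rho=1\}$ by finitely many small neighborhoods of its points, and take a subordinate quadratic partition of unity that is homogeneous of degree zero. The localization error is at most $C\rho^{-2}$. On a piece around a point of type $i\ge0$, the form is bounded below by $E^i\ge E^j$. On a piece of type $-1$, the potential vanishes for large $\rho$. This proves \eqref{eq:cone}. Taking $\Gamma=\overline{X_k}$ and adding a radial cutoff gives \eqref{eq:global}. Since $\langle x\rangle^{-2}$ is relatively compact, there is no essential spectrum below $E^{k-1}$.
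\end{proof}

\begin{lemma}\label{lem:fin}
Suppose that $h_k[\psi]\ge\int(E+c\rho^{-2})\psi^2$ for all $\psi$ supported outside some ball. Then $H_k$ has finitely many eigenvalues below $E$, and for some $R\ge1$
\begin{equation}\label{eq:garding}
H_k-E+C\one_{B_R}\ge c'\langle x\rangle^{-2},\qquad c'>0 .
\end{equation}
\end{lemma}

\begin{proof}
Use the cutoffs \eqref{eq:log} with $\eps=c/2$ and argument $\rho/R$, where $R$ is large. The IMS formula gives
\[
(h_k-E)[\psi]\ge(h_k-C)[\chi_<\psi]+\frac c2\int\rho^{-2}\chi_>^2\psi^2 .
\]
By Rellich's theorem, the first term is nonnegative for $\psi$ in a subspace of finite codimension. It is always at least $-C\int_{B_R}\psi^2$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:bind}
Let $1\le k\le d$ and let $\phi>0$ solve $(H_{k-1}-E)\phi=0$. For every $r>0$ there is a $\psi\in H^1(X_k)$ with
\begin{equation}\label{eq:bind}
(h_k-E)[\psi]\le-c\int_{B_r\cap\{y_k=0\}}\phi^2+\frac Cr\int_{B_{2r}}\phi^2 .
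\end{equation}
The integrals are taken in $X_{k-1}$, and $c,C$ depend only on $\vartheta$.
\end{lemma}

\begin{proof}
Let $w=w^k$, and let $\chi$ be a radial cutoff on $X_k$ with $\chi=1$ on $B_r$, $\chi=0$ outside $B_{2r}$ and $|\nabla\chi|\le2/r$. For $\psi=\chi\,\phi(w)$ we have
\[
|\nabla\psi|^2=\phi^2|\nabla\chi|^2+\nabla_w\phi\cdot\nabla_w(\chi^2\phi).
\]
The integral of the first term is bounded by the last term in \eqref{eq:bind}. Put $\Xi(w)=\int_{b(y_k)}^\infty\chi^2\dd z_k$ and $\chi_b(w)=\chi(w,b(y_k))$. Then
\[
\int_{b(y_k)}^\infty\nabla_w(\chi^2\phi)\dd z_k=\nabla(\Xi\phi)+\chi_b^2\,\phi\,\nabla_w b(y_k).
\]
Since $(h_{k-1}-E)[\phi,\Xi\phi]=0$, the remaining part of $(h_k-E)[\psi]$ equals
\[
\int_{X_{k-1}}b'\chi_b^2\,\phi\,\partial_{y_k}\phi
=-\frac{\tan\vartheta+\cot\vartheta}2\int_{\{y_k=0\}}\chi_b^2\phi^2-\frac12\int_{X_{k-1}}b'\,\partial_{y_k}(\chi_b^2)\,\phi^2 .
\]
This gives \eqref{eq:bind}.
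\end{proof}

\begin{corollary}\label{cor:bound}
If $E^j<0$, then $E^j<E^{j-1}$. Thus $E^j$ is an isolated simple eigenvalue with a positive eigenfunction.
\end{corollary}

\begin{proof}
There is nothing to show if $E^{j-1}=0$. Otherwise $H_{j-1}$ has a positive ground state in $L^2$ by induction, and \eqref{eq:bind} is negative for large $r$.
\end{proof}

\section{The Interaction at Large Scales}\label{sec:scale}

Let $h_k^r$ be the form with potential $r^2V(ry)$. It describes $h_k$ on the length scale $r$. The following property says that the interaction becomes invisible near points of type at most $j$ as $r\to\infty$.

\begin{definition}
Property \T{j} holds if $E^j=0$ and the following is true for every $k\geq\max\{j,0\}$. Let $r_n\to\infty$, and let $\psi_n\in H^1(X_k)$ be supported in a fixed compact set of points of type at most $j$, with $\sup_n(h_k^{r_n}[\psi_n]+\|\psi_n\|^2)<\infty$. Then $(\psi_n)$ is precompact in $L^2$. If $\psi_n\to\psi$ in $L^2$, then $\psi\in H^1(X_k)$ and
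\[
\|\nabla\psi\|^2\le\liminf_{n\to\infty} h_k^{r_n}[\psi_n].
\]
\end{definition}

Property \T{-1} follows from Rellich's theorem. It suffices to verify \T{j} in a small neighborhood of each point. Indeed, in the IMS formula each localized energy is nonnegative for large $n$, hence bounded, and the localization error is continuous in $L^2$.

\begin{lemma}\label{lem:transfer}
Assume \T{j}, and let $\Gamma\subset\overline{X_k}$ be as in Lemma~\ref{lem:hvz}. Let $U$ be homogeneous of degree $-2$ and bounded on $\Gamma\cap\{\rho=1\}$, and suppose that $\|\nabla\psi\|^2\ge\int U\psi^2$ on $H^1(X_k)$. For every $\eps>0$ there is an $R$ such that
\[
h_k[\psi]\ge\int(U-\eps\rho^{-2})\psi^2\qquad\text{if }\operatorname{supp}\psi\subset\Gamma\cap\{\rho\geq R\}.
\]
\end{lemma}

\begin{proof}
A quadratic partition of unity in $\ln\rho$ with long enough steps has localization error at most $\eps/(2\rho^2)$. It therefore suffices to prove the bound, with $\eps/2$, in shells $r\le\rho\le e^Lr$ with $L$ fixed and $r$ large. Suppose it fails. After scaling, we find $r_n\to\infty$ and $\psi_n$ supported in $\Gamma\cap\{1\le\rho\le e^L\}$ with
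\[
\int\rho^{-2}\psi_n^2=1,\qquad h_k^{r_n}[\psi_n]<\int U\psi_n^2-\frac\eps2 .
\]
By \T{j}, a limit point violates the assumed inequality for $U$.
\end{proof}

Hardy's inequality holds on $X_k$ by reflection. Hence, if \T{k-1} holds and $d+k\ge3$, then
\begin{equation}\label{eq:hardy}
h_k[\psi]\ge\frac18\int\rho^{-2}\psi^2\qquad\text{for $\psi$ supported outside some ball.}
\end{equation}

\begin{lemma}\label{lem:low}
Let $d\le2$ and $H_0\ge0$. There is a $C^1$ function $\phi_0$ with $c\le\phi_0\le C$ such that $(-\Delta+V)\phi_0$ is bounded and nonnegative. For $d=1$, $\phi_0'$ has compact support. For $d=2$, $\phi_0\to1$ at infinity, and \T{0} holds.
\end{lemma}

\begin{proof}
Let $B$ be a ball containing $\operatorname{supp}V$. Minimize $h_0[\psi]/\int_B\psi^2$ over $\psi\in H^1_\loc$ with $\nabla\psi\in L^2$. For $d\le2$, compactly supported functions are dense in this space, so the infimum $\mu$ is nonnegative. By Rellich's theorem there is a minimizer $\phi_0\geq0$. It solves $(-\Delta+V)\phi_0=\mu\one_B\phi_0$ and is therefore positive. Outside $B$ it is harmonic with finite Dirichlet integral. For $d=1$ it is thus locally constant there. For $d=2$ it converges to the common value of its circular means, which we normalize to $1$.

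Let $d=2$, and let $\psi_n$ be supported near a point of type $0$. Put $\phi_n=\phi_0(r_ny)$ and $g_n=\psi_n/\phi_n$. By \eqref{eq:gsr}, $h_k^{r_n}[\psi_n]\ge\int\phi_n^2|\nabla g_n|^2$, so $(g_n)$ is bounded in $H^1$. Along a subsequence, $g_n\to g$ in $L^2$ and weakly in $H^1$. Since $\phi_n\to1$ boundedly almost everywhere, $\psi_n\to g$ and $\phi_n\nabla g_n\rightharpoonup\nabla g$. This proves \T{0}.
\end{proof}

\begin{lemma}\label{lem:alt}
Let $D=d+j\ge3$. Assume \T{j-1} and $H_j\ge0$.
\begin{enumerate}[(i)]
\item If $H_j$ is subcritical, then $H_j\ge c\langle x\rangle^{-2}$ and \T{j} holds.
\item If $H_j$ is critical, there is a solution $\phi>0$ of $H_j\phi=0$ with $\phi/\langle x\rangle\in L^2$. For each $u\in H^1(X_j)$ there is a $\beta\in\R$ such that
\begin{equation}\label{eq:poinc}
\int\langle x\rangle^{-2}(u-\beta\phi)^2\le Ch_j[u].
\end{equation}
\end{enumerate}
\end{lemma}

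\begin{proof}
By \eqref{eq:hardy} and Lemma~\ref{lem:fin}, the bound \eqref{eq:garding} holds for $H_j$ with $E=0$. If $H_j\ge c\one_{B_R}$ for some $c>0$, it follows that $H_j\ge c\langle x\rangle^{-2}$ with a smaller $c$, and $H_j$ is subcritical.

Otherwise there are $u_n\ge0$ with $h_j[u_n]\to0$ and $\int_{B_R}u_n^2=1$. By \eqref{eq:garding}, $u_n/\langle x\rangle$ is bounded in $L^2$. By the IMS formula, $u_n$ is then bounded in $H^1_\loc$. A subsequence converges in $L^2_\loc$ to some $\phi\ge0$ with $\phi\neq0$ and $\phi/\langle x\rangle\in L^2$. Since $h_j[u_n,v]^2\le h_j[u_n]h_j[v]\to0$ for every test function $v$, we have $H_j\phi=0$, and so $\phi>0$. Let $\chi_L$ be a radial cutoff at scale $L$. Then
\[
h_j[\chi_L\phi]=\int\phi^2|\nabla\chi_L|^2\to0\qquad\text{as }L\to\infty,
\]
so $H_j$ is critical.

For compactly supported $u$, let $\beta$ be the mean of $u/\phi$ over $B_R$. Poincar\'e's inequality and \eqref{eq:gsr} give $\int_{B_R}(u-\beta\phi)^2\le Ch_j[u]$. Apply \eqref{eq:garding} to $u-\beta\chi_L\phi$, whose energy tends to $h_j[u]$ as $L\to\infty$. This gives \eqref{eq:poinc}, which extends to all $u$ by density.

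It remains to prove \T{j} in case (i). Let $\psi_n$ be supported near a point of type $j$, and denote the coordinates in the factor $X_j$ by $w$. By scaling,
\begin{equation}\label{eq:scaledH}
h_k^{r}[\psi]\ge c\int\frac{\psi^2}{r^{-2}+|w|^2}.
\end{equation}
Use the cutoffs \eqref{eq:log} with argument $|w|/\delta$. For large $n$, the IMS formula and \eqref{eq:scaledH} give
\[
h_k^{r_n}[\chi_>\psi_n]\le(1+C\eps)h_k^{r_n}[\psi_n],\qquad\int_{|w|<\delta}\psi_n^2\le C\delta^2 .
\]
Property \T{j-1} applies to $\chi_>\psi_n$. Since $\delta$ is arbitrary, $(\psi_n)$ is precompact. If $\psi_n\to\psi$, then $\|\nabla(\chi_>\psi)\|^2\le(1+C\eps)\liminf h_k^{r_n}[\psi_n]$. Now let $\delta\to0$ and then $\eps\to0$.
\end{proof}

The next lemma is where the dimension three is singled out.

\begin{lemma}\label{lem:blow}
In case (ii) of Lemma~\ref{lem:alt}, fix a unit vector $x_0\in X_j\setminus\Sigma$ and put $\phi^r(x)=\phi(rx)/\phi(rx_0)$. As $r\to\infty$, $\phi^r\to\rho^{2-D}$ in $L^2_\loc(\overline{X_j}\setminus\{0\})$ and in $C^2_\loc(\overline{X_j}\setminus\Sigma)$. Moreover, the following holds for $0<\delta<1$, $r\ge r_\delta$ and $u\in H^1(X_j)$, with $C$ independent of $\delta$.
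\begin{enumerate}[(i)]
\item If $D=3$, then $\phi^r\to1/\rho$ in $L^2_\loc(\overline{X_j})$, and
\begin{equation}\label{eq:nonconc}
\int_{B_{\delta r}}u^2\le C\delta\big(r^2h_j[u]+\|u\|^2\big).
\end{equation}
\item If $D\ge4$, then $\int_{B_r}\phi^2=o(r)$, and
\begin{equation}\label{eq:key}
\int_{\rho>\delta r}\rho^{-2}u^2\le C\big(h_j[u]+r^{-2}\|u\|^2\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D\geq3$ and $j\le d$, the set $\Sigma$ has codimension $d\ge2$. Its complement is thus connected. On any compact subset of the complement, $\phi^r$ is harmonic for large $r$. By Harnack's inequality it is bounded above and below there, uniformly in $r$. In particular, $\phi(2rx_0)$ and $\phi(rx_0)$ are comparable.

We claim that $q(r)=\int_{1<\rho<2}(\phi^r)^2$ is bounded for $r\geq1$. The preceding observation and $\phi/\langle x\rangle\in L^2$ give $q(r)\le Cr^M$ for some $M$. Suppose that $q(R_n)\to\infty$. Let $r_n\ge1$ maximize $q(r)\min\{r/R_n,R_n/r\}^{M+1}$. Then $q(r_n)\to\infty$, $r_n\to\infty$ and $q(2^{\pm1}r_n)\le2^{M+1}q(r_n)$. Let $\chi$ be a radial cutoff that equals $1$ on $[1,2]$ and is supported in $[1/2,4]$. By \eqref{eq:gsr},
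\begin{equation}\label{eq:cacc}
h_j^r[\chi\phi^r]=\int|\nabla\chi|^2(\phi^r)^2\le C\big(q(r/2)+q(2r)\big).
\end{equation}
By \T{j-1}, the sequence $q(r_n)^{-1/2}\chi\phi^{r_n}$ is precompact in $L^2$. Its norm is at least $1$, but it tends to zero off $\Sigma$. This contradiction proves the claim.

The same argument, with cutoffs to arbitrary shells, now shows that $\phi^r$ is precompact in $L^2_\loc$ away from the origin, with limit points in $H^1_\loc$. The limit points are harmonic off $\Sigma$, and $\Sigma$ has zero capacity. After reflection they are therefore positive harmonic functions on $\R^D\setminus\{0\}$. By the theorems of B\^ocher and Liouville, they have the form $A+(1-A)\rho^{2-D}$.

Put $I(r)=\int_{B_r}\phi^2$ and $J(r)=I(2r)-I(r)$. Apply \eqref{eq:hardy} to $\phi$, cut off at the scales $r$ and $L$, and let $L\to\infty$. For large $r$ this gives
\begin{equation}\label{eq:tail}
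\int_{\rho>r}\rho^{-2}\phi^2\le Cr^{-2}J(r).
\end{equation}
Hence $\int_{\rho>1}\rho^{-2}(\phi^r)^2\le Cq(r)\le C$, which forces $A=0$. This proves the stated convergence. As a consequence,
\begin{equation}\label{eq:rv}
\lim_{r\to\infty}J(\tau r)/J(r)=\tau^{4-D}\qquad\text{for every }\tau>0 .
\end{equation}
From \eqref{eq:poinc} we also obtain, for $r\ge1$,
\begin{equation}\label{eq:beta}
\beta^2I(r)\le2\|u\|^2+Cr^2h_j[u].
\end{equation}

Let $D=3$. Summing \eqref{eq:rv} over dyadic shells gives $I(r)\le CJ(r)$ for large $r$. Hence $I(\delta r)\le C\delta J(r/2)\le C\delta I(r)$ for $r\ge r_\delta$. In particular $\int_{B_\delta}(\phi^r)^2\le C\delta$, which gives the convergence up to the origin. By \eqref{eq:poinc},
\[
\int_{B_{\delta r}}u^2\le C\delta^2r^2h_j[u]+2\beta^2I(\delta r),
\]
and \eqref{eq:nonconc} follows from \eqref{eq:beta}.

Let $D\ge4$. Then $J(2r)\le(1+o(1))J(r)$, so $I(r)=o(r)$. For every fixed $m$ we have $I(r)\ge\sum_{l=1}^mJ(2^{-l}r)\ge(m-o(1))J(r)$. Thus $J(\delta r)=o(I(r))$ for each fixed $\delta$. By \eqref{eq:poinc} and \eqref{eq:tail},
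\[
\int_{\rho>\delta r}\rho^{-2}u^2\le Ch_j[u]+C\beta^2(\delta r)^{-2}J(\delta r)\le Ch_j[u]+\beta^2r^{-2}I(r)
\]
for $r\ge r_\delta$. Together with \eqref{eq:beta}, this gives \eqref{eq:key}.
\end{proof}

\begin{proposition}\label{prop:ind}
Let $d\ge3$ and $0\le j\le d$, or let $d=2$ and $j=1$. If $H_j\ge0$, then \T{j-1} holds. If $d\ge3$, $j<d$ and $H_j$ is critical, then $E^{j+1}<0$.
\end{proposition}

\begin{proof}
The case $d=2$ is Lemma~\ref{lem:low}. Let $d\ge3$. Suppose first that \T{i-1} holds and that $H_i$ is critical, where $i<d$. We claim that $E^{i+1}<0$. If $d+i\ge4$, this follows from Lemmas~\ref{lem:bind} and~\ref{lem:blow}(ii). Otherwise $d=3$ and $i=0$. Then $\phi$ is positive, is harmonic outside a ball and satisfies $\phi/\langle y\rangle\in L^2$, so it is comparable to $\langle y\rangle^{-1}$. The first integral in \eqref{eq:bind} grows like $\ln r$, while the last term stays bounded. This proves the claim.

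Now let $H_j\ge0$, so that $H_i\geq0$ for all $i\le j$. If $i<j$ and \T{i-1} holds, the claim shows that $H_i$ is subcritical. Lemma~\ref{lem:alt}(i) then gives \T{i}. Starting from \T{-1}, we arrive at \T{j-1}. The last assertion is the claim for $i=j$.
\end{proof}

\section{Finiteness of the Discrete Spectrum}\label{sec:finite}

\begin{proposition}\label{prop:finite}
Let $1\le k\le d$. Unless $d+k=4$ and $H_{k-1}$ is critical, $H_k$ has finitely many eigenvalues below $E^{k-1}$.
\end{proposition}

We first dispose of the cases in which the channels along the rays $\ell_i$ are invisible. In the remaining cases we localize in narrow cones around the rays. There the localization error is absorbed by \eqref{eq:key} and by the kinetic energy along the ray.

\begin{proof}
Let $E=E^{k-1}$ and $D=d+k-1$. Suppose that $E=0$ and $d=1$. With $\phi_0$ from Lemma~\ref{lem:low}, integration by parts gives
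\[
h_1[\phi_0g]\ge\int_{X_1}\phi_0^2|\nabla g|^2+\int_{\partial X_1}\phi_0\,(\partial_\nu\phi_0)\,g^2 .
\]
The coefficient in the boundary term has compact support. Since the trace operator on a bounded Lipschitz domain is compact, the right side is nonnegative on a subspace of finite codimension.

Next suppose that $E=0$ and that either $D=2$, or $D\ge3$ and $H_{k-1}$ is subcritical. Then \T{k-1} holds, by Lemma~\ref{lem:low} in the first case and by Proposition~\ref{prop:ind} and Lemma~\ref{lem:alt}(i) in the second. The claim follows from \eqref{eq:hardy} and Lemma~\ref{lem:fin}.

Two cases remain: either $H_{k-1}$ is critical and $D\ge4$, or $E<0$. In both there is a $c_0>0$ such that, for every $\delta\in(0,1)$ and $r\ge r_\delta$,
\begin{equation}\label{eq:key2}
c_0\int_{|w|>\delta r}|w|^{-2}u^2\le(h_{k-1}-E)[u]+r^{-2}\|u\|^2,\qquad u\in H^1(X_{k-1}).
\end{equation}
In the critical case this is \eqref{eq:key}. If $E<0$, let $\phi$ be the normalized ground state from Corollary~\ref{cor:bound}, and write $u=\beta\phi+u^\perp$ with $u^\perp\perp\phi$. Then $\|u^\perp\|^2\le C(h_{k-1}-E)[u]$, and the integral in \eqref{eq:key2} is at most
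\[
2(\delta r)^{-2}\Big(\|u^\perp\|^2+\|u\|^2\int_{|w|>\delta r}\phi^2\Big).
\]
This gives \eqref{eq:key2} for large $r$.

Put $\tau_i=|w^i|/z_i$. Fix $\tau_*\in(0,1)$ so small that the cones $\{\tau_i\le\tau_*\}$ meet only at the origin, and that the $i$th cone meets the faces $z_i=b(y_i)$ only there. With the cutoffs \eqref{eq:log}, let
\[
\chi_i=\chi_<(\tau_i/\tau_*)\quad(1\le i\le k),\qquad\chi_0=\prod_{i=1}^k\chi_>(\tau_i/\tau_*),\qquad\delta=\tau_*\delta_\eps .
\]
This is a quadratic partition of unity. Its localization error is at most
\begin{equation}\label{eq:err}
2\eps\sum_{i=1}^k|w^i|^{-2}\one_{\{\delta<\tau_i<\tau_*\}} .
\end{equation}

Let $\psi$ be supported in $\{\rho\geq R\}$ and put $\psi_i=\chi_i\psi$. For $i\ge1$, extend $\psi_i$ by zero to $X_{k-1}\times(0,\infty)$. Use Hardy's inequality $\|\partial_{z_i}\psi_i\|^2\ge\frac14\int z_i^{-2}\psi_i^2$, and apply \eqref{eq:key2} with $r=z_i$ on each slice. For $R$ large, depending on $\delta$, this gives
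\begin{equation}\label{eq:inner}
(h_k-E)[\psi_i]\ge\frac18\int\big(c_0|w^i|^{-2}\one_{\{\tau_i>\delta\}}+\rho^{-2}\big)\psi_i^2 .
\end{equation}

The function $\psi_0$ is supported in the cone $\Gamma=\{\tau_i\ge\delta\text{ for all }i\}$, whose nonzero points have type at most $k-2$. We claim that
\begin{equation}\label{eq:outer}
(h_k-E)[\psi_0]\ge c_1\int\Big(\rho^{-2}+\sum_{i=1}^k|w^i|^{-2}\Big)\psi_0^2
\end{equation}
for large $R$, with $c_1>0$ independent of $\delta$. If $E<0$, this follows from \eqref{eq:cone}, since $E^{k-2}>E$ and $|w^i|\geq\delta\rho/2$ on $\Gamma$. In the critical case, \T{k-2} holds by Proposition~\ref{prop:ind}. Reflection and Hardy's inequality in the $D$ variables $w^i$ give $\int_{X_k}|w^i|^{-2}\psi^2\le C\|\nabla\psi\|^2$. Hence \eqref{eq:outer} follows from Lemma~\ref{lem:transfer}.

Choose $\eps$ with $2\eps\le\min\{c_0/8,c_1\}$, and then choose $R$. The error \eqref{eq:err} is absorbed by \eqref{eq:inner} and \eqref{eq:outer}, and we obtain $(h_k-E)[\psi]\ge c\int\rho^{-2}\psi^2$. Lemma~\ref{lem:fin} completes the proof.
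\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Let $d,j$ be as in the first sentence of Proposition~\ref{prop:ind}. Suppose that, for some $\lambda'>0$, the operator $H_j(\lambda')$ has negative spectrum and, if $j\ge1$, that $H_{j-1}(\lambda')\ge0$. We claim that
\begin{equation}\label{eq:claim}
0<\lambda_j<\lambda'\quad\text{and}\quad H_j(\lambda_j)\text{ is critical.}
\end{equation}
The set of $\lambda\geq0$ with $H_j(\lambda)\ge0$ is a closed interval, so $\lambda_j<\lambda'$. By \eqref{eq:global}, $H_j(\lambda')\ge-C\langle x\rangle^{-2}$. If $H_j(\lambda_j)$ were subcritical, it would be bounded below by $c\langle x\rangle^{-2}$, by Lemma~\ref{lem:alt}(i). A convex combination of the two bounds would give $H_j(\lambda)\ge0$ for some $\lambda>\lambda_j$, which is impossible. Since $H_j(0)$ is subcritical by Hardy's inequality, $\lambda_j>0$. This proves \eqref{eq:claim}.

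For $d\ge3$, apply \eqref{eq:claim} first with $j=0$ and $\lambda'$ large. Then apply it successively with $\lambda'=\lambda_{j-1}$, which is allowed by Proposition~\ref{prop:ind}. For $d=2$, apply it with $j=1$ and $\lambda'=1$ to the potential in Appendix~\ref{app:ex}.
\end{proof}

\section{Counting the Efimov States}\label{sec:count}

In this section $d+k=4$ and $H_{k-1}$ is critical. By Proposition~\ref{prop:ind}, \T{k-2} holds, and Lemma~\ref{lem:blow} applies to $H_{k-1}$ with $D=3$. Let $N(\kappa)$ be the number of eigenvalues of $H_k$ below $-\kappa^2$. Put $\bar s=s_0$ if $k=1$ and $\bar s=s_++s_-$ if $k=2$.

\begin{proposition}\label{prop:count}
We have $N(\kappa)=(\bar s/\pi+o(1))\ln(1/\kappa)$ as $\kappa\to0$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:class} and~\ref{thm:corner}]
Theorem~\ref{thm:corner} is the case $k=2$ of Proposition~\ref{prop:count}. Since $\bar s>0$, Theorem~\ref{thm:class} follows from Lemma~\ref{lem:hvz} and Propositions~\ref{prop:finite} and~\ref{prop:count}.
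\end{proof}

To prove the Proposition, we show that $h_k^r$ converges to a scale-invariant form with resonant point interactions on the rays. In that form the variables separate.

\subsection{The angular operator}

Let $S=\overline{X_k}\cap\{\rho=1\}$. Let $p_i$ be the point of $S$ on $\ell_i$, and let $\alpha_i$ be the angle to $p_i$, so that $|w^i|=\rho\sin\alpha_i$. Fix $\alpha_0>0$ so small that the caps $\{\alpha_i\le3\alpha_0\}$ are disjoint and the $i$th cap avoids the faces $z_i=b(y_i)$. Let $\theta>0$ be smooth away from the $p_i$, a function of $\alpha_i$ in the $i$th cap, equal to $1/\sin\alpha_i$ for $\alpha_i\le2\alpha_0$, and equal to $1$ outside the caps. The function $U=\theta^{-1}(1-\Delta_S)\theta$ is bounded and vanishes for $\alpha_i<2\alpha_0$. Define
\begin{equation}
a[u]=\int_S\big(\theta^2|\nabla(u/\theta)|^2+Uu^2\big)
\end{equation}
for all $u\in L^2(S)$ that are locally $H^1$ away from the $p_i$ and make the integral finite. This form is closed. Let $A$ be the corresponding operator.

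We shall use the following elementary bound. If $\sigma\ge0$ is nondecreasing, then
\begin{equation}\label{eq:1d}
\sigma(\alpha)g(\alpha)^2\le C\int_0^{2\alpha_0}(g'^2+g^2)\,\sigma\qquad\text{for }0<\alpha<\alpha_0 .
\end{equation}
To see this, apply the Sobolev inequality on $(\alpha,2\alpha_0)$ and multiply by $\sigma(\alpha)$.

\begin{lemma}\label{lem:ang}
The operator $A$ has compact resolvent. For $k=1$, its only eigenvalue in $(-\infty,0]$ is $-s_0^2$. For $k=2$, its negative eigenvalues are $-s_+^2$ and, if $s_->0$, also $-s_-^2$. These eigenvalues are simple, and their eigenfunctions are products of $\theta$ with Lipschitz functions.
\end{lemma}

\begin{proof}
In polar coordinates around $p_i$, the measure $\theta^2\dd\omega$ is the product of $\dd\alpha_i$ and the angular measure. Apply \eqref{eq:1d} with $\sigma=1$ to $u/\theta$ along geodesics. This gives $\int_{\alpha_i<\delta}u^2\le C\delta(a[u]+C\|u\|^2)$. Compactness follows from Rellich's theorem.

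The images of $p_i$ under the reflections are $\pm p_i$ and $\pm p_i'$, where $p_i'$ makes the angle $2\vartheta$ with $p_i$. Note that $|\pi/2-2\vartheta|=\gamma$. Let $\alpha_i'$ be the angle to $p_i'$, and put
\begin{equation}\label{eq:G}
G_i^s=\frac{\cosh s(\pi/2-\alpha_i)}{\sin\alpha_i}+\frac{\cosh s(\pi/2-\alpha_i')}{\sin\alpha_i'} .
\end{equation}
On the unit sphere of $\R^4$ we have $\Delta_S(f(\alpha)/\sin\alpha)=(f''+f)/\sin\alpha$. Hence $(1+s^2-\Delta_S)G_i^s$ is a positive multiple of the sum of the Dirac measures at the four images.

Let $Au=-s^2u$ with $s\ge0$, and extend $u$ to the whole sphere by reflection. Then $(1+s^2-\Delta_S)u$ belongs to $H^{-2}$ and is supported in finitely many points. It is therefore a combination of Dirac measures, and by symmetry $u=\sum_ic_iG_i^s$. For $l\ne i$, the point $p_i$ is orthogonal to $p_l$ and $p_l'$, so $G_l^s(p_i)=2$. Thus, near $p_i$,
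\begin{equation}\label{eq:exp}
u\sin\alpha_i=c_i\cosh\frac{\pi s}2+\Big(2\sum_{l\ne i}c_l-c_i\Lambda(s)\Big)\alpha_i+O(\alpha_i^2),
\end{equation}
and the gradient of the remainder is $O(\alpha_i)$. In particular, $u/\theta$ is Lipschitz.

For any $u$ of this form, integrate by parts in $a[u,\theta g]$ outside small caps. If the coefficients of $\alpha_i$ in \eqref{eq:exp} vanish, the boundary terms tend to zero by \eqref{eq:1d}. If one of them does not vanish, the boundary term survives for $g=1$ near that point. So $u$ is an eigenfunction exactly when these coefficients vanish. For $k=1$ this means $\Lambda(s)=0$. For $k=2$ it means $c_2=\pm c_1$ and $\Lambda(s)=\pm2$. Since $\Lambda(0)\neq0$, the Lemma follows from Appendix~\ref{app:roots}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}

Let $\Theta=\theta/\rho$. It equals $1/|w^i|$ near $\ell_i$ and satisfies $-\Delta\Theta=U\rho^{-2}\Theta$ off the rays. Consider functions $\psi\in L^2$ that are locally $H^1$ off the rays and are supported in the shell $\Omega_L=\{1\le\rho\le e^L\}$. With $t=\ln\rho$ and $u=\rho\psi$, put
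\begin{equation}
h^\infty[\psi]=\int_{X_k}\big(\Theta^2|\nabla(\psi/\Theta)|^2+U\rho^{-2}\psi^2\big)=\int_0^L\big(\|\partial_tu\|_{L^2(S)}^2+a[u]\big)\dd t ,
\end{equation}
whenever this is finite. Note that $\int\rho^{-2}\psi^2=\int\|u\|_{L^2(S)}^2\dd t$. Relative to this norm, $h^\infty$ has the eigenvalues $\mu_m+(\pi l/L)^2$, where $l\ge1$ and $\mu_m$ are the eigenvalues of $A$.

Let $n_\infty(L,\eps)$ be the number of these eigenvalues below $\eps$. Let $n_r(L,\eps)$ be the maximal dimension of a space of $H^1$ functions supported in $\Omega_L$ on which $h_k^r[\psi]<\eps\int\rho^{-2}\psi^2$ for $\psi\neq0$.

\begin{lemma}\label{lem:shell}
For all $L,\eps>0$ and all sufficiently large $r$,
\[
n_r(L,\eps)\le n_\infty(L,2\eps),\qquad n_r(L,-\eps)\ge n_\infty(L,-\eps).
\]
\end{lemma}

\begin{proof}
Let $r_n\to\infty$, and let $\psi_n$ be supported in $\Omega_L$ with $h_k^{r_n}[\psi_n]+\|\psi_n\|^2$ bounded. Take a homogeneous quadratic partition of unity $\chi_0,\dots,\chi_k$. Here $\chi_0$ vanishes near the rays, and $\chi_i$ is supported in $\{\alpha_i<\alpha_0\}$ for $i\geq1$. By the IMS formula and \eqref{eq:cone}, all $h_k^{r_n}[\chi_i\psi_n]$ are bounded. Since the cones can be taken arbitrarily narrow, \T{k-2} shows that $(\psi_n)$ is precompact in $L^2_\loc$ off the rays, with limit points in $H^1_\loc$ there. Applying \eqref{eq:nonconc} on the slices $z_i=\text{const}$ gives
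\[
\limsup_{n\to\infty}\int_{|w^i|<\delta}(\chi_i\psi_n)^2\le C\delta .
\]
Hence $(\psi_n)$ is precompact in $L^2$.

Suppose that $\psi_n\to\psi$. By \T{k-2},
\[
\liminf h_k^{r_n}[\chi_0\psi_n]\ge\|\nabla(\chi_0\psi)\|^2=h^\infty[\chi_0\psi].
\]
For $i\ge1$, write $\phi_n=\phi^{r_n}(w^i)$. Then \eqref{eq:gsr} gives $h_k^{r_n}[\chi_i\psi_n]=\int\phi_n^2|\nabla(\chi_i\psi_n/\phi_n)|^2$. Restrict this integral to a compact set disjoint from $\Sigma$, where $\phi_n\to\Theta$ uniformly, and use weak lower semicontinuity. Exhausting the complement of $\Sigma$, we get $\liminf h_k^{r_n}[\chi_i\psi_n]\ge h^\infty[\chi_i\psi]$. The IMS formulas for $h_k^{r_n}$ and $h^\infty$ now give
\[
\liminf h_k^{r_n}[\psi_n]\ge h^\infty[\psi].
\]
Apply this to orthonormal bases of the spaces defining $n_r(L,\eps)$. Their limits are orthonormal and span a space on which $h^\infty[\psi]\le\eps\int\rho^{-2}\psi^2$. This proves the first inequality.

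For the second one, take the span of the eigenfunctions of $h^\infty$ with eigenvalue below $-\eps$. By Lemma~\ref{lem:ang}, its elements have the form $\Theta g$ with $g$ Lipschitz. The compact set
\[
K=\Sigma\cap\Omega_L\cap\{\alpha_i\ge\alpha_0\text{ for all }i\}
\]
is empty for $k=1$ and has codimension two for $k=2$. So it has zero capacity, and it stays away from the rays. Multiplying by a suitable cutoff, we may assume that all $g$ vanish near $K$, while $h^\infty[\psi]<-\eps\int\rho^{-2}\psi^2$ still holds for all nonzero $\psi$ in the resulting space, whose dimension is unchanged.

Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,\alpha_0]$ and to $0$ on $[2\alpha_0,\infty)$. Put
\[
F_r=\Theta+\sum_{i=1}^k\zeta(\alpha_i)\big(\phi^r(w^i)-|w^i|^{-1}\big).
\]
By Lemma~\ref{lem:blow}(i), $F_r\to\Theta$ in $L^2(\Omega_L)$. For $\alpha_i<\alpha_0$ we have $(-\Delta+r^2V(ry))F_r=0$ and $U=0$. On the rest of the support of $g$, the scaled potential vanishes for large $r$, and $F_r\to\Theta$ in $C^2$. Hence \eqref{eq:gsr} gives $h_k^r[F_rg]\to h^\infty[\Theta g]$. The functions $F_rg$ form the required trial space.
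\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
By Lemma~\ref{lem:ang},
\begin{equation}\label{eq:dens}
\lim_{\eps\to0}\lim_{L\to\infty}\frac{n_\infty(L,\eps)}L=\lim_{\eps\to0}\frac1\pi\sum_m(\eps-\mu_m)_+^{1/2}=\frac{\bar s}\pi .
\end{equation}
Fix $\eps>0$ and a large $L$. For the lower bound, fill the region $R\le\rho\le\sqrt\eps/\kappa$, with $R$ large, by disjoint shells of logarithmic length $L$. In this region $\kappa^2\le\eps\rho^{-2}$. By Lemma~\ref{lem:shell} and scaling,
\[
N(\kappa)\ge\big(L^{-1}\ln(1/\kappa)-O(1)\big)\,n_\infty(L,-\eps).
\]

For the upper bound, take a quadratic partition of unity in $t$ whose members are supported in intervals of length $L+\sqrt L$ spaced by $L$. Its localization error is at most $C/(L\rho^2)\le\eps\rho^{-2}$. Merge the members that meet a fixed large ball into a single one. Do the same with the members supported in $\rho\geq C'/\kappa$. By Rellich's theorem, the inner piece contributes a number of negative directions that is bounded independently of $\kappa$. If $C'$ is large, the outer piece contributes none, by \eqref{eq:global}. Lemma~\ref{lem:shell} applies to the other pieces, and so
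\[
N(\kappa)\le L^{-1}\ln(1/\kappa)\,n_\infty(L+\sqrt L,2\eps)+O(1).
\]
Let $\kappa\to0$, then $L\to\infty$, then $\eps\to0$, and use \eqref{eq:dens}.
\end{proof}

\section{Proof of Theorem~\ref{thm:wall}}\label{sec:geo}

Let $d=3$ and $k=1$, and let $H_0$ be critical. We write $H=H_1$, $s=s_0$ and $\alpha=\alpha_1$. The Theorem is a consequence of the following two statements.

\begin{proposition}\label{prop:upper}
We have $N(\kappa)\le\frac s\pi\ln(1/\kappa)+C$ for $0<\kappa<1$.
\end{proposition}

\begin{proposition}\label{prop:quasi}
There is a $\kappa_0>0$ such that the numbers $\kappa_j=\kappa_0e^{-\pi j/s}$ satisfy $\operatorname{dist}(-\kappa_j^2,\sigma(H))=o(\kappa_j^2)$ as $j\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
For each large $j$, Proposition~\ref{prop:quasi} provides an eigenvalue $-(1+o(1))\kappa_j^2$, and these eigenvalues are eventually distinct. They account for $\frac s\pi\ln(1/\kappa)+O(1)$ of the eigenvalues below $-\kappa^2$. By Proposition~\ref{prop:upper}, there are only finitely many further negative eigenvalues, counted with multiplicity. Hence $\mathcal E_n=-(1+o(1))\kappa_{n-n_0}^2$ for some integer $n_0$.
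\end{proof}

\subsection{Separation of the Efimov channel}

Let $\Phi>0$ be the multiple of $G_1^s$ in \eqref{eq:G} with $\int_S\Phi^2=1$. The zero-energy solution $\phi$ of $H_0$ is harmonic outside a ball and decays. We normalize it so that $|y|\phi-1$ is $O(|y|^{-1})$ at infinity. Its derivatives of order $l$ are then $O(|y|^{-1-l})$. With $\zeta$ as in the proof of Lemma~\ref{lem:shell}, put
\begin{equation}
P=1+\zeta(\alpha)\big(|y|\phi(y)-1\big),\qquad F=\Phi P/\rho\quad\text{for }\rho\ge1 .
\end{equation}
For $\rho<1$ we interpolate between this expression and the constant $1$ with a smooth radial cutoff, so that $F=1$ near the origin.

For $\alpha<\alpha_0$ and $\rho\geq1$ we have $F=\phi(y)Z$ with $Z=\Phi\sin\alpha$. Since $\Lambda(s)=0$, the expansion \eqref{eq:exp} gives $|\nabla_yZ|\le C|y|/\rho^2$. Using $-\Delta(\Phi/\rho)=-s^2\Phi/\rho^3$, we find in this region
\[
\frac{(-\Delta+V)F}{F}=-\frac{s^2}{\rho^2}-2\Big(\frac{\nabla\phi}{\phi}+\frac y{|y|^2}\Big)\cdot\frac{\nabla_yZ}Z .
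\]
For $\alpha\ge\alpha_0$, the derivatives of $P-1$ of order $l\le2$ are $O(\rho^{-1-l})$ at infinity. Altogether, for $\rho\ge1$,
\begin{equation}
\frac{(-\Delta+V)F}F=\frac{W-s^2}{\rho^2},\qquad|W|\le C\langle y\rangle^{-1}.
\end{equation}
The function $F$ is positive and satisfies the Neumann condition. Both $\nabla F/F$ and $\Delta F/F$ are bounded. Hence \eqref{eq:gsr} holds for all $Fg\in H^1$. We write $Q[g]$ for its right side, and use $Q$ and similar symbols also for the associated bilinear forms.

Let $t=\ln\rho\ge0$ and $\nu_t(\omega)=\Phi(\omega)^2P(e^t\omega)^2$. Denote the norm and scalar product of $L^2(S,\nu_t\dd\omega)$ by $\|\c dot\|_t$ and $\langle\cdot,\cdot\rangle_t$. The region $t\geq0$ contributes $\int e^{2t}\|g\|_t^2\dd t$ to $\|Fg\|^2$. It contributes $\int q_t[g]\dd t$ to $Q[g]$, where
\begin{equation}\label{eq:qt}
q_t[g]=\|\partial_tg\|_t^2+\|\nabla_Sg\|_t^2+\langle g,(W-s^2)g\rangle_t .
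\end{equation}
Let $M_t=\int_S\nu_t$, and decompose
\[
g=f+\eta,\qquad f(t)=M_t^{-1}\int_Sg\,\nu_t .
\]
Finally, put
\[
e_t[g]=f^2+f'^2+\|\partial_t\eta\|_t^2+\|\nabla_S\eta\|_t^2+\|\eta\|_t^2 .
\]

\begin{lemma}\label{lem:chan}
There is a $T_0$ such that, for $t\ge T_0$, we have $M_t=1+O(e^{-t/2})$ and
\begin{equation}\label{eq:split}
q_t[g]=f'^2-s^2f^2+q_t^\perp[\eta]+\mathcal R_t[g],
\end{equation}
with quadratic forms satisfying $c\,e_t[\eta]\le q_t^\perp[\eta]\le e_t[\eta]$ and $|\mathcal R_t[g]|\le Ce^{-t/2}e_t[g]$. Moreover, $e_t[g]$ is comparable to $\|\partial_tg\|_t^2+\|\nabla_Sg\|_t^2+\|g\|_t^2$.
\end{lemma}

\begin{proof}
The weight $\nu_t$ is comparable to $(\alpha+e^{-t})^{-2}$, and
\begin{equation}\label{eq:nu}
|\nu_t/\Phi^2-1|+|\partial_t\ln\nu_t|+|W|\le C(1+e^t\alpha)^{-1}.
\end{equation}
This gives $M_t=1+O(e^{-t/2})$ and $\|\partial_t\ln\nu_t\|_t\le Ce^{-t/2}$. Apply \eqref{eq:1d} along geodesics with $\sigma=\min\{1,e^t\alpha\}^2$, which is comparable to $\nu_t\sin^2\alpha$ near $p_1$. We obtain
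\begin{equation}\label{eq:cap}
\delta^{-1}\int_{\alpha<\delta}g^2\nu_t+e^{t/2}\int_S|W|g^2\nu_t\le C\big(\|\nabla_Sg\|_t^2+\|g\|_t^2\big),\qquad0<\delta<\alpha_0 .
\end{equation}
Differentiating $\int\eta\,\nu_t=0$ shows that $|\int\partial_t\eta\,\nu_t|\le Ce^{-t/2}\|\eta\|_t$. Now insert $g=f+\eta$ into \eqref{eq:qt}. This gives \eqref{eq:split}, with the stated bound on $\mathcal R_t$ and with
\[
q_t^\perp[\eta]=\|\partial_t\eta\|_t^2+\|\nabla_S\eta\|_t^2-s^2\|\eta\|_t^2 .
\]
It also gives the last assertion of the Lemma.

It remains to show that $\|\nabla_S\eta\|_t^2\ge(s^2+c)\|\eta\|_t^2$ when $\int\eta\,\nu_t=0$ and $t$ is large. If this fails, there are $t_n\to\infty$ and such $\eta_n$ with $\|\eta_n\|_{t_n}=1$ and $\limsup\|\nabla_S\eta_n\|_{t_n}^2\le s^2$. A subsequence converges in $L^2_\loc(S\setminus\{p_1\})$, and by \eqref{eq:cap} no mass is lost at $p_1$. The limit $\eta$ satisfies
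\[
\int\Phi^2\eta^2=1,\qquad\int\Phi^2\eta=0,\qquad\int\Phi^2|\nabla\eta|^2\le s^2 .
\]
Since $\Phi/\theta$ is Lipschitz and bounded below by a positive constant, $u=\Phi\eta$ lies in the form domain of $A$. It is orthogonal to $\Phi$. The ground state representation for $A$ gives $a[u]=\int\Phi^2|\nabla\eta|^2-s^2\le0$. This contradicts Lemma~\ref{lem:ang}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We increase $T_0$ if necessary. Lemma~\ref{lem:chan} then gives, for $t\ge T_0$,
\[
q_t[g]+\kappa^2e^{2t}\|g\|_t^2\ge(1-Ce^{-t/2})f'^2-(s^2+Ce^{-t/2})f^2+\tfrac12\kappa^2e^{2t}f^2 .
\]
The right side is nonnegative for $t\ge\ln(1/\kappa)+C$. Define $\tau_0=T_0$ and
\[
\tau_{l+1}=\tau_l+\frac\pi s\big(1-C'e^{-\tau_l/2}\big),
\]
with $C'$ large and $T_0$ so large that the bracket is at least $1/2$. By Wirtinger's inequality, the integral of the right side over $(\tau_l,\tau_{l+1})$ is nonnegative if $f$ vanishes at both ends. Since $\sum_le^{-\tau_l/2}<\infty$, it takes $\frac s\pi\ln(1/\kappa)+O(1)$ such conditions to reach $\ln(1/\kappa)+C$. By Rellich's theorem, the contribution of the region $\rho<e^{T_0}$ is nonnegative after a fixed finite number of further linear conditions. The min-max principle gives the claim.
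\end{proof}

\subsection{An oscillating solution at zero energy}\label{sec:zero}

The constant $\kappa_*$ is determined by the phase of the following solution.

\begin{lemma}\label{lem:zero}
There are $g_*\in H^1_\loc(\overline{X_1})$ and $t_*\in\R$ such that $Q[g_*,v]=0$ for all compactly supported $v\in H^1$, and
\begin{equation}\label{eq:gstar}
\int_{T_0}^\infty e_t\big[g_*-\sin s(t-t_*)\big]\dd t<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $T\ge T_0$ be large and $B=B_{e^T}$. Let $\mathcal X_\pm$ be the Hilbert spaces of those $g\in H^1_\loc$ for which
\[
\|g\|_\pm^2=\int_BF^2\big(|\nabla g|^2+g^2\big)+\int_T^\infty\Big(e^{\mp(t-T)/2}(f^2+f'^2)+e_t[\eta]\Big)\dd t
\]
is finite. The space $\mathcal X_-$ is dense in $\mathcal X_+$. By \eqref{eq:split}, $Q$ is bounded on $\mathcal X_+\times\mathcal X_-$. It thus defines mutually adjoint operators $L_\pm:\mathcal X_\pm\to\mathcal X_\mp^*$. The form $\int_T^\infty\mathcal R_t\dd t$ has norm $O(e^{-T/2})$ on $\mathcal X_+\times\mathcal X_+$. We claim that $L_+$ is a Fredholm operator of index $1$.

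By Rellich's theorem, there is a closed subspace of $H^1(B)$ of finite codimension on which $f(T)=0$, and on which the contribution of $B$ to $Q[g]$ is at least $\frac12\int_BF^2(|\nabla g|^2+g^2)$. Let $\mathcal X_\pm^0\subset\mathcal X_\pm$ consist of the functions whose restrictions to $B$ lie in this subspace. The two codimensions are equal, so it suffices to prove the claim for $Q$ restricted to $\mathcal X_+^0\times\mathcal X_-^0$.

We have $\mathcal X_\pm^0=\mathcal Y\oplus\mathcal G_\pm$. Here $\mathcal Y$ consists of the elements with $f=0$ on $[T,\infty)$, and $\mathcal G_\pm$ consists of the functions $f(t)$ with $e^{\mp t/4}f\in H^1_0(T,\infty)$, extended by zero. If $\int_T^\infty\mathcal R_t$ is omitted, the form is block diagonal. On $\mathcal Y$ it is coercive, with a constant independent of $T$. On $\mathcal G_+\times\mathcal G_-$ it is $\int(f'v'-s^2fv)$, and its kernel is spanned by $\sin s(t-T)$. This block is onto $\mathcal G_-^*$. Indeed, any element of $\mathcal G_-^*$ has the form $v\mapsto\int(b_0v+b_1v')$ with $e^{-t/4}b_0,\,e^{-t/4}b_1\in L^2$, and it is the image of
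\begin{equation}\label{eq:volt}
f(t)=\int_T^t\Big(b_1(t')\cos s(t-t')-b_0(t')\,\frac{\sin s(t-t')}s\Big)\dd t' .
\end{equation}
By Young's inequality, this yields a right inverse whose norm does not depend on $T$. For large $T$, the omitted term is therefore too small to change the index. This proves the claim.

Since $L_-=L_+^*$, it follows that $\dim\ker L_+=\dim\ker L_-+1$. By density, $\ker L_-=\ker L_+\cap\mathcal X_-$. So there is a $g_*\in\ker L_+$ that does not lie in $\mathcal X_-$. Test its equation with functions $v(t)$ supported in $(T,\infty)$. By \eqref{eq:split}, its component $f$ satisfies
\[
\int(f'v'-s^2fv)=\int(b_0v+b_1v'),\qquad|b_0|+|b_1|\le Ce^{-t/2}e_t[g_*]^{1/2}.
\]
Thus $e^{t/4}b_0,\,e^{t/4}b_1\in L^2$. Formula \eqref{eq:volt} with lower limit $+\infty$ gives a particular solution $\tilde f$ with $e^{t/4}\tilde f\in H^1$. Hence $f=c_*\sin s(t-t_*)+\tilde f$ for some $c_*,t_*$. We have $c_*\ne0$ because $g_*\notin\mathcal X_-$. Dividing by $c_*$ gives \eqref{eq:gstar}.
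\end{proof}

\subsection{Proof of Proposition~\ref{prop:quasi}}

Let $K(t)$ be a nonzero real solution of $K''=(e^{2t}-s^2)K$ that decays at $+\infty$, that is, a multiple of the Macdonald function $K_{is}(e^t)$. We normalize it so that $K(t)=\sin s(t-t_\circ)+O(e^{2t})$ as $t\to-\infty$, with the corresponding estimate for $K'$. Put
\[
t_j=t_*-t_\circ+\pi j/s,\qquad\kappa_j=e^{-t_j},\qquad K_j(t)=(-1)^jK(t-t_j).
\]
Then $K_j(t)=\sin s(t-t_*)+O(e^{2(t-t_j)})$ for $t\le t_j$, which matches \eqref{eq:gstar}.

Fix $m\ge1$ and let $I=[t_j-m,t_j-m+1]$. Let $\chi(t)$ decrease from $1$ to $0$ across $I$, with $|\chi'|\le2$. We use the trial function
\[
\psi_j=F\big(\chi g_*+(1-\chi)K_j\big)\in H^1(X_1),\qquad\|\psi_j\|\ge c/\kappa_j .
\]
Below, $c$ and $C$ are independent of $j$ and $m$, and $o(1)$ refers to $j\to\infty$ at fixed $m$.

Let $\varphi=Fv$ lie in the domain of $H$, and put $n_j(\varphi)=\kappa_j\|\varphi\|+\kappa_j^{-1}\|H\varphi\|$. We first show that
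\begin{equation}\label{eq:cacc2}
\int_{t_j-m}^\infty e_t[v]\dd t\le Ce^{2m}n_j(\varphi)^2 .
\end{equation}
Let $\xi(t)$ increase linearly from $0$ to $1$ across $I-1$. Then $Q[\xi v]=\langle H\varphi,\xi^2\varphi\rangle+\int\xi'^2\|v\|_t^2\dd t$. By \eqref{eq:qt} and Lemma~\ref{lem:chan}, $e_t[\xi v]\le C(q_t[\xi v]+C\|\xi v\|_t^2)$. Finally, $\int_{t_j-m-1}^\infty\|v\|_t^2\dd t\le Ce^{2m}\kappa_j^2\|\varphi\|^2$. These three facts give \eqref{eq:cacc2}.

Now move the cutoffs onto $v$ and use $Q[g_*,\chi v]=0$. This gives
\begin{align}
\langle\psi_j,(H+\kappa_j^2)\varphi\rangle
&=\kappa_j^2\langle F\chi g_*,\varphi\rangle
+\int_I\chi'\big(\langle g_*-K_j,\partial_tv\rangle_t-\langle\partial_t(g_*-K_j),v\rangle_t\big)\dd t\notag\\
&\quad+\Big(Q[K_j,(1-\chi)v]+\kappa_j^2\langle FK_j,(1-\chi)\varphi\rangle\Big).\label{eq:res}
\end{align}
By \eqref{eq:gstar}, $\|F\chi g_*\|\le Ce^{-m}/\kappa_j$. So the first term is at most $Ce^{-m}n_j(\varphi)$ in absolute value. Also by \eqref{eq:gstar},
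\[
\Big(\int_Ie_t[g_*-K_j]\dd t\Big)^{1/2}\le Ce^{-2m}+o(1).
\]
In view of \eqref{eq:cacc2}, the second term is at most $(Ce^{-m}+o(1))n_j(\varphi)$. In the last bracket we insert \eqref{eq:split}. The main terms cancel because $K_j''=(\kappa_j^2e^{2t}-s^2)K_j$. What remains involves $\mathcal R_t$ and $M_t-1$ for $t\ge t_j-m$. By \eqref{eq:cacc2} and the rapid decay of $K$, it is $o(1)n_j(\varphi)$. Altogether,
\begin{equation}\label{eq:final}
|\langle\psi_j,(H+\kappa_j^2)\varphi\rangle|\le\big(Ce^{-m}+o(1)\big)\,n_j(\varphi).
\end{equation}

Suppose that $\operatorname{dist}(-\kappa_j^2,\sigma(H))\ge\eps\kappa_j^2$ for some $\eps\in(0,1)$ and infinitely many $j$. For these $j$, take $\varphi=(H+\kappa_j^2)^{-1}\psi_j$. Then $n_j(\varphi)\le3\|\psi_j\|/(\eps\kappa_j)$, and \eqref{eq:final} gives
\[
c\le\kappa_j\|\psi_j\|\le\eps^{-1}\big(Ce^{-m}+o(1)\big).
\]
This is false when $m$ and then $j$ are large. The Proposition follows, with $\kappa_0=e^{t_\circ-t_*}$.\qed

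\appendix
\section{Appendix}

\subsection{Explicit example in two dimensions}\label{app:ex}

Let $f\ge0$ be a nonzero smooth radial function on $\R^2$ with compact support. For $\beta>0$ put
\[
\phi=1+\beta f,\qquad V=\Delta\phi/\phi .
\]
Then $V$ is smooth, radial and compactly supported. Since $\phi$ is a positive solution of $H_0\phi=0$, we have $H_0\ge0$ by \eqref{eq:gsr}. Fix $r$ so large that $\operatorname{supp}f\subset B_r$ and, with the constants of Lemma~\ref{lem:bind},
\[
c\int_{\{y_1=0\}}f^2>\frac Cr\int_{\R^2}f^2 .
\]
The right side of \eqref{eq:bind} is then a quadratic polynomial in $\beta$ with negative leading coefficient. So $H_1$ has negative spectrum for large $\beta$. By \eqref{eq:claim}, there is a $\lambda_1\in(0,1)$ for which $H_1(\lambda_1)$ is critical. Theorem~\ref{thm:corner} applies to the potential $\lambda_1V$.

\subsection{The exponents}\label{app:roots}

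Let $\mu\in\{0,2,-2\}$. The function $\Lambda(s)-\mu$ is an entire power series in $s^2$ with constant term $-1/\cos\gamma-\mu$. For $m\ge1$, the coefficient of $s^{2m}$ is a positive multiple of
\begin{equation}\label{eq:coef}
2m\cos\gamma-\gamma\,(2\gamma/\pi)^{2m-1}.
\end{equation}
This expression increases with $m$ and tends to infinity.

Suppose that the constant term is negative. Then the coefficients change sign exactly once. Dividing the series by the first power that has a positive coefficient gives a strictly increasing function on $(0,\infty)$, which runs from $-\infty$ to $+\infty$. So there is exactly one positive root. This covers $\mu=0$ and $\mu=2$, and also $\mu=-2$ if $\cos\gamma<1/2$.

If $\mu=-2$ and $\cos\gamma\ge1/2$, the constant term is nonnegative, and \eqref{eq:coef} is at least $1-2\pi/9>0$ for all $m$. So there is no positive root. By \eqref{eq:Lambda}, the condition $\cos\gamma<1/2$ means that the ratio of the larger mass to the smaller one exceeds $7+4\sqrt3$.

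\begin{thebibliography}{99}

\bibitem{BBV} S.~Barth, A.~Bitter and S.~Vugalter. The absence of the Efimov effect in systems of one- and two-dimensional particles. \emph{J. Math. Phys.} 62:123502, 2021.

\bibitem{Ef} V.~Efimov. Energy levels arising from resonant two-body forces in a three-body system. \emph{Phys. Lett. B} 33:563--564, 1970.

\bibitem{EKP} S.~Egger, J.~Kerner and K.~Pankrashkin. Bound states of a pair of particles on the half-line with a general interaction potential. \emph{J. Spectr. Theory} 10:1413--1444, 2020.

\bibitem{FFT} D.~Fermi, D.~Ferretti and A.~Teta. Rigorous derivation of the Efimov effect in a simple model. arXiv:2306.12157.

\bibitem{HSV} D.~Hundertmark, M.~R.~Schulz and S.~Vugalter. Why a system of three bosons on separate lines can not exhibit the confinement induced Efimov effect. arXiv:2411.19263.

\bibitem{KM} J.~Kerner and T.~M\"uhlenbruch. On a two-particle bound system on the half-line. \emph{Rep. Math. Phys.} 80:143--151, 2017.

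\bibitem{Li} H.~Linde. Geometrically induced two-particle binding in a wave guide. arXiv:math-ph/0512085.

\bibitem{LM} R.~B.~Lockhart and R.~C.~McOwen. Elliptic differential operators on noncompact manifolds. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 12:409--447, 1985.

\bibitem{OS} Yu.~N.~Ovchinnikov and I.~M.~Sigal. Number of bound states of three-body systems and Efimov's effect. \emph{Ann. Physics} 123:274--295, 1979.

\bibitem{PT} Y.~Pinchover and K.~Tintarev. A ground state alternative for singular Schr\"odinger operators. \emph{J. Funct. Anal.} 230:65--77, 2006.

\bibitem{RaS} J.~Rau and M.~R.~Schulz. On the Efimov effect for four particles in dimension two. arXiv:2602.05942.

\bibitem{RS} B.~Roos and R.~Seiringer. Two-particle bound states at interfaces and corners. \emph{J. Funct. Anal.} 282:109455, 2022. arXiv:2105.04874.

\bibitem{So} A.~V.~Sobolev. The Efimov effect. Discrete spectrum asymptotics. \emph{Comm. Math. Phys.} 156:101--126, 1993.

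\bibitem{Tam} H.~Tamura. The Efimov effect of three-body Schr\"odinger operators: asymptotics for the number of negative eigenvalues. \emph{Nagoya Math. J.} 130:55--83, 1993.

\bibitem{Tan} S.~Tan. Universal bound states of two particles in mixed dimensions or near a mirror. \emph{Phys. Rev. Lett.} 109:020401, 2012. arXiv:1201.6014.

\bibitem{VZ} S.~A.~Vugalter and G.~M.~Zhislin. The symmetry and Efimov's effect in systems of three-quantum particles. \emph{Comm. Math. Phys.} 87:89--103, 1982.

\bibitem{Ya} D.~R.~Yafaev. On the theory of the discrete spectrum of the three-particle Schr\"odinger operator. \emph{Math. USSR-Sb.} 23:535--559, 1974.

\end{thebibliography}
\end{document}
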